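\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hk}[1]{\langle #1\rangle}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}

\title{Crystal strings, diagonal hooks and the decomposition matrices of the alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the question of when the decomposition matrix of the alternating group $A_n$ in characteristic $p$ can be put in unitriangular shape.

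In Section 2 an obstruction is described in terms of self-conjugate partitions. In Sections 3 and 4 it is studied on the abacus and is carried along the strings of the crystal of the basic representation of $\widehat{\mathfrak{sl}_p}$.

In Section 5 the question is settled for every prime $p\geq 11$: the matrix can be put in unitriangular shape if and only if $n<4p$ or $n=4p+2$. In Section 6 it is shown that for $p=5$ and $p=7$ this is possible for only finitely many $n$.
\end{abstract}

\section{Introduction}

The decomposition matrix of the symmetric group $S_n$ has unitriangular shape in every characteristic. Our goal is to decide when the same is true of $A_n$. We will see that in each characteristic $p\geq5$ it fails for all but finitely many $n$.

The method comes from Berg's thesis \cite[Sections 2.4, 2.5 and 3.7]{B}, part of which is joint with Vazirani. There it is shown that an irreducible Specht module remains an irreducible Specht module when it is moved to the end of an $i$-string. We apply the same argument to a Specht module together with one chosen composition factor. This lets us carry an obstruction from block to block without computing any decomposition matrix.

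\subsection{Background}

Throughout, $p$ is an odd prime and modules are taken over an algebraically closed field of characteristic $p$. The restriction of a character $\chi$ to the $p$-regular classes is written $\chi^0$.

\begin{definition}
A finite group, or a union of its $p$-blocks, has a \textit{unitriangular basic set} if its irreducible Brauer characters can be ordered as $\phi_1,\dots,\phi_m$ so that there are ordinary irreducible characters $\chi_1,\dots,\chi_m$ with
\[ \chi_i^0\in\phi_i+\textstyle\sum_{j<i}\mathbb{Z}\phi_j \qquad (1\leq i\leq m). \]
\end{definition}

A group has such a set exactly when each of its blocks does. The set gives a labeling of the simple modules by ordinary characters. For $S_n$ this is James' labeling $D^\mu$ by $p$-regular partitions \cite{JK}. For unipotent blocks of finite reductive groups, existence was conjectured by Geck and proved, under hypotheses on the primes, by Brunat, Dudas and Taylor \cite{BDT}.

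Brunat and Gramain \cite{BG} showed that $A_n$ always has a basic set, that is, a set of ordinary irreducible characters giving a $\mathbb{Z}$-basis for the lattice of Brauer characters. Brunat, Gramain and Jacon \cite{BGJ} studied whether it can be chosen unitriangular. They gave a positive answer for blocks of odd weight, and a negative answer for $A_{18}$ and $A_{19}$ when $p=3$. Bernal \cite{Be} gave a positive answer for blocks of weight $2$. To our knowledge, no counterexample was known for any $p\geq5$, and no infinite family was known for any odd $p$.

\subsection{Results of this paper}

\begin{theorem}\label{main}
Let $p\geq 11$. Then $A_n$ has a unitriangular basic set if and only if $n<4p$ or $n=4p+2$.
\end{theorem}

\begin{theorem}\label{small}
The group $A_n$ has no unitriangular basic set if $p=5$ and $n>195$, or if $p=7$ and $n>110$. For both primes the first $n$ for which there is no such set is $4p$.
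\end{theorem}

In Section \ref{s:obstruction} we define a relation on self-conjugate partitions and show that a cycle in this relation rules out a unitriangular basic set. Section \ref{s:abacus} builds virtual projective characters with short first rows. Section \ref{s:crystal} describes how the relation behaves under the crystal operators. In Section \ref{s:cycles} we find cycles in blocks of every even weight at least $4$ (Theorem \ref{blocks}) and deduce Theorem \ref{main}. Section \ref{s:long} proves Theorem \ref{small}.

\section{An obstruction to unitriangularity}\label{s:obstruction}

\subsection{Motivation}

A simple $S_n$-module which is fixed by the Mullineux map splits in two on restriction to $A_n$. Only characters coming from self-conjugate partitions can tell the two halves apart. So we isolate the corresponding part of the decomposition matrix. We work with it modulo $2$, which is an elementary form of Lusztig's device of taking traces of a diagram automorphism \cite{Lu}.

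\subsection{Split partitions}

For a finite set $R$ of positive odd integers, let $\hk{R}$ be the self-conjugate partition whose diagonal hook lengths are the elements of $R$. We call these numbers simply the \textit{hooks} of $\hk R$.

\begin{definition}
The set $R$ and the partition $\hk R$ are \textit{split} if no element of $R$ is divisible by $p$. They are \textit{typical} if, in addition, no two elements of $R$ have sum divisible by $p$.
\end{definition}

\begin{example}
Let $p=5$. Then $\hk{7,1}=(4,2,1,1)$ is typical, while $\hk{7,3}=(4,3,2,1)$ is split but not typical.
\end{example}

Let $\Fock$ be the free $\mathbb{Z}$-module on the set of all partitions, where $\lambda$ is identified with the character of the Specht module $S^\lambda$. A \textit{term} of $x\in\Fock$ is a partition with nonzero coefficient. For a simple module $D$ put
\[ d_{\lambda,D}=[S^\lambda:D], \qquad P_D=\sum_\lambda d_{\lambda,D}\,\lambda . \]
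The $P_D$ form a basis of the lattice $\V\subset\Fock$ of virtual characters vanishing on $p$-singular elements.

Let $\sigma$ denote tensoring with the sign module, so that $\sigma\lambda=\lambda'$. We call $x\in\Fock$ \textit{symmetric} if $\sigma x=x$, and we call $D$ \textit{self-associate} if $\sigma D\cong D$. For symmetric $x$, let $\overline{x}$ be the result of deleting the terms which are not self-conjugate and reducing modulo $2$. Note that $\overline x=0$ exactly when $x=y+\sigma y$ for some $y\in\Fock$. Hence if an operator $G$ on $\Fock$ commutes with $\sigma$, then $\overline{Gx}$ depends only on $\overline x$.

The next proposition is essentially contained in \cite{BG}. We include the short proof.

\begin{proposition}\label{basis}
The elements $\overline{P_D}$, for $D$ self-associate, form a basis of the $\mathbb{F}_2$-span of the split partitions.
\end{proposition}

\begin{proof}
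We may fix $n\geq2$. A self-conjugate $\lambda=\hk R$ restricts to a sum $\chi_\lambda^++\chi_\lambda^-$ of two irreducible characters of $A_n$. Their difference is nonzero exactly on the elements of cycle type $R$ \cite[Section 2.5]{JK}. A self-associate $D$ restricts to a sum $\phi_D^++\phi_D^-$. All other irreducible ordinary and Brauer characters of $A_n$ are $S_n$-invariant. Therefore
\[ (\chi_\lambda^+-\chi_\lambda^-)^0=\sum_D (a_{\lambda,D}-b_{\lambda,D})(\phi_D^+-\phi_D^-), \]
where $a_{\lambda,D}$ and $b_{\lambda,D}$ are the multiplicities of $\phi_D^+$ and $\phi_D^-$ in $(\chi_\lambda^+)^0$. Their sum is $d_{\lambda,D}$.

If $\lambda$ is not split then the left side is zero, so $d_{\lambda,D}$ is even. For split $\lambda$ the left sides are nonzero and have disjoint supports. They span the same lattice as the $\phi_D^+-\phi_D^-$, because each $\phi_D^+$ is an integer combination of the $\chi^0$. Thus the matrix $(a_{\lambda,D}-b_{\lambda,D})$, with $\lambda$ split and $D$ self-associate, is invertible over $\mathbb{Z}$. It is congruent to $(d_{\lambda,D})$ modulo $2$.
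\end{proof}

For $D$ self-associate, let $t_D(y)\in\mathbb{F}_2$ be the coefficient of $\overline{P_D}$ in $y$. A \textit{lift} of $y$ is a symmetric $x\in\V$ with $\overline x=y$. Every sum $y$ of split partitions has a lift, and $t_D(y)$ is the parity of the coefficient of $P_D$ in any lift.

\subsection{Cycles}

\begin{definition}
For split partitions $\lambda$ and $\mu$, we write $\lambda\preceq\mu$ if $S^\mu$ has a self-associate composition factor $D$ with $t_D(\lambda)=1$. Such a $D$ is a \textit{witness}. A \textit{cycle} is a sequence $\lambda_0\preceq\lambda_1\preceq\dots\preceq\lambda_q\preceq\lambda_0$ with $q\geq1$ and the $\lambda_i$ distinct.
\end{definition}

Related partitions lie in the same block. Comparing coefficients of $\lambda$ in $\lambda=\sum_D t_D(\lambda)\overline{P_D}$ shows that $\lambda\preceq\lambda$ always holds.

\begin{theorem}\label{criterion}
If a block of $S_n$ contains a cycle, then the block of $A_n$ which it covers has no unitriangular basic set.
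\end{theorem}

\begin{proof}
Suppose $(\phi_i,\chi_i)$ is a unitriangular basic set. For a self-associate $D$ in the block, let $i(D)$ be the first index with $\phi_i\in\{\phi_D^+,\phi_D^-\}$. The character $\chi^0_{i(D)}$ contains one of $\phi_D^{\pm}$ once and does not contain the other, so it is not $S_n$-invariant. Hence $\chi_{i(D)}=\chi_{\pi(D)}^{\pm}$ for a split partition $\pi(D)$, and $d_{\pi(D),D}=1$. Moreover, for self-associate $L$,
\[ d_{\pi(D),L}\neq0\quad\Longrightarrow\quad i(L)\leq i(D). \]
So $\pi$ is injective, and by Proposition \ref{basis} it is a bijection onto the split partitions of the block. The inverse of a triangular matrix is triangular, so $t_L(\pi(D))=1$ implies $i(D)\leq i(L)$.

If now $\pi(D_1)\preceq\pi(D_2)$ with witness $L$, then $i(D_1)\leq i(L)\leq i(D_2)$. Therefore there are no cycles.
\end{proof}

\section{Lifts on the abacus}\label{s:abacus}

\subsection{Abaci}

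We use an abacus whose positions are the odd integers. The partition $\lambda$ has its beads at $2(\lambda_i-i)+1$ for $i\geq1$, and the \textit{runners} are the odd classes modulo $2p$. The position $z$ is a bead of $\lambda'$ exactly when $-z$ is a gap of $\lambda$. The positive beads of $\hk R$ are the elements of $R$. Moving a bead from $z$ to a gap at $z+2m$ adds an $m$-rim hook. In particular, adding a box of residue $i$ moves a bead from runner $2i-1$ to runner $2i+1$.

\begin{example}
The partition $\hk{7,3}$ has beads at $7,3,-1,-5,-9,-11,-13,\dots$.
\end{example}

We say that $x\in\Fock$ is \textit{bounded by $h$} if no term of $x$ has a bead greater than $h$. Equivalently, every term has first row at most $(h+1)/2$.

\begin{lemma}\label{bounded}
Suppose $x\in\V$ is bounded by $h$. Then so is every $P_D$ occurring in $x$. In particular, if $x$ is symmetric and $D$ is a self-associate composition factor of $S^\mu$, where $\mu$ has a bead greater than $h$, then $t_D(\overline x)=0$.
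\end{lemma}

\begin{proof}
The character $P_{D^\nu}$ is $\nu$ plus terms lower in dominance order. So the lexicographically largest $\nu$ for which $P_{D^\nu}$ occurs in $x$ is a term of $x$. Its first row bounds the first row of every term of every $P_D$ which occurs.
\end{proof}

\subsection{Constructing lifts}

Fix an odd $s$ with $0<s<p$. The positions on the two runners $\pm s$ are, in increasing order,
\[ \dots,\ s-2p,\ -s,\ s,\ 2p-s,\ 2p+s,\ \dots. \]
Let $U_s\lambda$ be the sum of all partitions obtained by moving a bead of $\lambda$ on runner $-s$ to a gap in the next position of this list. Each is given the sign $(-1)^{l}$, where $l$ is the leg length of the added $s$-rim hook. Define $W_s$ in the same way using the beads on runner $s$, so that it adds $(p-s)$-rim hooks. Let $G$ be either operator. We need three standard facts.

\begin{itemize}
\item The individual moves commute. So $G^{(m)}=G^m/m!$ performs each set of $m$ available moves once, with a sign.
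\item $G^{(m)}$ preserves $\V$. Indeed, by the Murnaghan--Nakayama rule, $\V$ is the common kernel of the operators $a_k$ ($k\geq1$) which remove $kp$-rim hooks with signs. The operators $G$ and $a_k$ come from commuting matrices acting on the infinite wedge space, so their commutator is a scalar \cite[Lecture 4]{KR}. It changes degree, so it is zero.
\item Conjugation turns the leg length $l$ of an $m$-rim hook into $m-1-l$. So $\sigma$ commutes with $U_s$ and anticommutes with $W_s$. In particular it commutes with $U_s^{(m)}$ and $W_s^{(2m)}$.
\end{itemize}

We say that $x$ \textit{avoids $s$} if every term of $x$ agrees with the empty partition on the runners $\pm s$.

\begin{lemma}\label{runner}
Let $x$ be a lift of $\hk R$ which avoids $s$. Let $Q$ be a nonempty finite set of positive integers, all on runner $s$ or all on runner $-s$. Then $\hk{R\cup Q}$ has a lift, obtained from $x$ by applying divided powers of $U_s$ and $W_s$, in which no term has a bead greater than $\max Q$ on the runners $\pm s$.
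\end{lemma}

\begin{proof}
We use induction on $\max Q$, starting from $x$ itself with the convention $\max\emptyset=-s$. Let $Q^-$ be the set of predecessors, in the list above, of the elements of $Q\setminus\{s\}$. Let $y$ be the lift of $\hk{R\cup Q^-}$ given by induction. Let $G$ be whichever of $U_s,W_s$ moves beads onto the runner of $Q$, and put $m=|Q|+|Q^-|$. Then $m$ is even if $G=W_s$.

The moves available to $G$ in $\hk{R\cup Q^-}$ are those of the beads in $Q^-$, their mirror images under conjugation, and, if $G=U_s$, the move from $-s$ to $s$. The last move is its own mirror image. Exactly one set of $m$ of these moves is stable under conjugation, and it produces $\hk{R\cup Q}$. So $G^{(m)}y$ is a lift of $\hk{R\cup Q}$. Each bead advances at most one place in the list, which gives the bound.
\end{proof}

\begin{corollary}\label{typical_lift}
A nonempty typical partition $\hk R$ has a lift bounded by $\max R$.
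\end{corollary}

\begin{proof}
The set $R$ meets at most one runner of each pair $\pm s$. Start from the empty partition and apply Lemma \ref{runner} to one pair at a time.
\end{proof}

\section{Crystal operators and split partitions}\label{s:crystal}

\subsection{Definitions and preliminaries}

From now on $p\geq5$ and $r=(p-1)/2$. Let $e_i$ and $f_i$ denote $i$-restriction and $i$-induction. On $\Fock$, and on the classes of Specht modules, they remove and add a box of residue $i$ in all possible ways. They preserve $\V$. We use the following part of the modular branching rules \cite[Chapters 8 and 11]{Kl}.

\begin{theorem}\label{branching}
Let $D$ be a composition factor of $S^\mu$. Let $\varepsilon$ and $\varphi$ be maximal with $e_i^\varepsilon D\neq0$ and $f_i^\varphi D\neq0$. These are the distances from $D$ to the ends of its $i$-string in the crystal, and
\[ e_i^{(\varepsilon)}[D]=[\widetilde e_i^{\,\varepsilon}D],\qquad f_i^{(\varphi)}[D]=[\widetilde f_i^{\,\varphi}D]. \]
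The difference $\varphi-\varepsilon$ is the number of addable $i$-boxes of $\mu$ minus the number of removable $i$-boxes.
\end{theorem}

Since $\sigma f_i\sigma=f_{-i}$, the operators
\[ F_0=f_0,\qquad F_j^{(m)}=f_j^{(m)}f_{-j}^{(m)}\quad(0<j<r),\qquad F_r=f_rf_{-r}^{(2)}f_r \]
commute with $\sigma$. For $F_r$ this is the identity $f_rf_{-r}^{(2)}f_r=f_{-r}f_r^{(2)}f_{-r}$, a consequence of the Serre relations. We write $F_j$ for $F_j^{(1)}$.

Let $F$ be one of these operators, and let $E$ be the reversed product with each $f_i$ replaced by $e_i$. The coefficient of $P_D$ in $FP_L$ is the multiplicity of $L$ in $E[D]$. Applying this to a lift of a split partition $\nu$, we find for self-associate $D$ that
\begin{equation}\label{adjoint}
t_D(\overline{F\nu})=\begin{cases}0&\text{if }E[D]=0,\\ t_L(\nu)&\text{if }E[D]=[L]\text{ with $L$ simple.}\end{cases}
\end{equation}

\begin{definition}
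A box has \textit{color} $j\in\{0,\dots,r\}$ if its residue is $\pm j$. The color $c(h)$ of an odd integer $h$ is the $j\in\{0,\dots,r\}$ with $h\equiv1\pm2j \pmod{2p}$.
\end{definition}

Thus $c(h)$ is the color of the boxes at the two ends of a diagonal hook of length $h$. Every removable box of $\hk R$ has color $c(h)$ for some $h\in R$. Every addable box off the diagonal has color $c(h+2)$ for some $h\in R$. If $1\notin R$ then $\overline{F_0\hk R}=\hk{R\cup\{1\}}$. For $0<j<r$, the element $\overline{F_j\hk R}$ is the sum of all ways to replace one $h\in R$ by $h+2$, where $h+2\notin R$ and $c(h+2)=j$.

\subsection{Moving along strings}

\begin{definition}
One of the operators $F$ above is \textit{full} on a partition if each of its factors $f_i^{(m)}$ is applied, in its turn, to a partition with no removable $i$-boxes and exactly $m$ addable $i$-boxes. The result is then a single partition.
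\end{definition}

\begin{lemma}\label{full}
Let $R$ be split.
\begin{enumerate}
\item If $R$ does not meet the runners $\pm1$, then $F_0$ is full on $\hk R$ and adjoins the hook $1$.
\item Let $0<j<r$. If no $h\in R$ has $c(h)=j$ and exactly $m$ have $c(h+2)=j$, then $F_j^{(m)}$ is full on $\hk R$ and adds $2$ to each of those $m$ hooks.
\item If $R$ has exactly one element $h$ on runner $p-2$ and none on runner $p+2$, then $F_r$ is full on $\hk R$ and adds $4$ to $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the description of the addable and removable boxes. In (2) the residues $j$ and $-j$ are not adjacent, so the two factors do not interfere. In (3), the runners $p-2,p,p+2$ differ from those of the empty partition only by a bead at $h$ and a gap at $-h$. The first factor makes the move $h\to h+2$. The second makes the moves $h+2\to h+4$ and $-h-2\to-h$. The third makes the move $-h-4\to-h-2$. At each stage no other box of the residue in question is addable or removable.
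\end{proof}

The next lemma is our form of the argument in \cite[Section 2.5]{B}. Closely related statements, going back to Brundan and Kleshchev, have been used to prove that Specht modules are reducible; see \cite[Lemma 3.13]{FL}.

\begin{lemma}\label{string}
If $\lambda\preceq\mu$ and $F$ is full on both partitions, then $F\lambda\preceq F\mu$.
\end{lemma}

\begin{proof}
Let $L$ be a witness and let $f_i^{(m)}$ be the first factor of $F$. As $e_iS^\mu=0$, the module $L$ has $\varepsilon=0$ and $\varphi=m$. By Theorem \ref{branching}, $f_i^{(m)}[L]$ is the class of a simple module, and $e_i^{(m)}$ takes it back to $[L]$. By exactness this module is a composition factor of the Specht module labeled by $f_i^{(m)}\mu$.

Repeating this for each factor gives a composition factor $D$ of $S^{F\mu}$ with $[D]=F[L]$ and $E[D]=[L]$. It is self-associate because $F$ commutes with $\sigma$. Finally $t_D(F\lambda)=t_L(\lambda)=1$ by \eqref{adjoint}.
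\end{proof}

We also need to stop in the middle of a string with three nodes. For $0<j<r$, call a split partition $\nu$ a \textit{$j$-fork} if none of its hooks has $c(h)=j$ and exactly two have $c(h+2)=j$. Its two \textit{branches} are obtained by adding $2$ to one of these two hooks. Their sum is $\overline{F_j\nu}$.

\begin{lemma}\label{fork}
Let $\nu\preceq\rho$ be $j$-forks, possibly equal, and let $\lambda,\mu$ be the branches of $\nu$. Then there is a self-associate $D$ which occurs in the Specht modules of both branches of $\rho$ and satisfies $t_D(\lambda)+t_D(\mu)=1$.
\end{lemma}

\begin{proof}
Let $L$ be a witness, let $\beta$ be a branch of $\rho$, and put $E=e_{-j}e_j$. The partition $\beta$ has exactly one removable $j$-box. After this is removed there is exactly one removable $(-j)$-box, and removing that leaves $\rho$. By Theorem \ref{branching}, $E$ therefore sends each composition factor $M$ of $S^\beta$ either to zero or to the simple module $\widetilde e_{-j}\widetilde e_jM$.

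Since $E[S^\beta]=[S^\rho]$, some $M$ is sent to $L$. It must be $D=\widetilde f_j\widetilde f_{-j}L$, which does not depend on the branch. The same argument applies to the composition factor $\sigma D$, so $D$ is self-associate. Now use \eqref{adjoint}.
\end{proof}

\subsection{Typical partitions}

Let $R=\{s_0<s_1<\dots<s_q\}$ be typical with $s_q<2p$, and let $K\geq1$. Let $T_i$ be the typical partition obtained from the core $\hk R$ by adding $2Kp$ to the hook $s_i$.

\begin{remark}
The partition $T_q$ is a core with $K$ horizontal rim hooks added to its first row and $K$ vertical ones added to its first column. So it is one of the JM partitions of \cite[Section 3.3]{B}.
\end{remark}

\begin{proposition}\label{chain}
For $0\leq i<q$ we have $T_{i+1}\preceq T_i$.
\end{proposition}

\begin{proof}
We use induction on the sum of the elements of $R$. Put $u=s_i$, $v=s_{i+1}$ and $j=c(v)$.

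\medskip\noindent\textbf{Case 1:} $v=u+2$.
Here $0<j<r$. The condition $c(h)=j$ means that $h$ is on runner $v$ or $-u$, and $c(h+2)=j$ means that $h$ is on runner $u$ or $-v$. Let $\nu$ be obtained from $\hk R$ by replacing $v$ with $u+2Kp$. Since $R$ is typical, $\nu$ is a $j$-fork, and its branches are $T_i$ and $T_{i+1}$.

Lemma \ref{fork}, applied to $\nu\preceq\nu$, gives a module $D$ occurring in both $S^{T_i}$ and $S^{T_{i+1}}$ with $t_D(T_i)+t_D(T_{i+1})=1$. By Corollary \ref{typical_lift}, $T_i$ has a lift bounded by $u+2Kp$, while $T_{i+1}$ has a bead at $v+2Kp$. So $t_D(T_i)=0$ by Lemma \ref{bounded}, and $D$ is the required witness.

\medskip\noindent\textbf{Case 2:} $v=p+2$.
Then $p-2\notin R$, so $u<p-2$. Form $R^-$ by replacing $v$ with $p-2$, and put $F=F_r$.

\medskip\noindent\textbf{Case 3:} $v>u+2$ and $v\neq p+2$.
Again $0<j<r$. Form $R^-$ by replacing $v$ with $v-2$. If $2p-v+2\in R$, also replace it with $2p-v$, which is not in $R$. Put $F=F_j^{(m)}$, where $m$ is the number of elements replaced.

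\medskip
In Cases 2 and 3 the set $R^-$ is typical, and its elements are in the same order as the corresponding elements of $R$. Let $T_a^-$ be the partitions built from it. By Lemma \ref{full}, $F$ is full on each $T_a^-$ and sends it to $T_a$. The result follows by induction and Lemma \ref{string}.
\end{proof}

\begin{example}
Let $p=5$. The $1$-fork $\hk{11,1}$ gives $\hk{13,1}\preceq\hk{11,3}$. Applying $F_2$ gives $\hk{17,1}\preceq\hk{11,7}$.
\end{example}

\section{Constructing cycles}\label{s:cycles}

\subsection{Motivation}

In Proposition \ref{chain} the partition with the longer first row comes first. When two hooks have sum divisible by $p$, relations in the opposite direction appear as well. We now combine the two kinds.

\subsection{Blocks with a small core}

\begin{theorem}\label{blocks}
Let $p\geq5$ and $k\geq2$, and let $g$ be odd with $3\leq g\leq p-2$. Let $C$ be a typical set which does not contain $g$ and whose elements are less than $2p-g$. Then the block with core $\hk C$ and weight $2k$ contains a cycle. Hence the block of the alternating group which it covers has no unitriangular basic set.
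\end{theorem}

\begin{proof}
Write $g=2j+1$, so that $0<j<r$. We will repeatedly use the following observation.
\[ (\star)\qquad\text{If $h$ is congruent modulo $2p$ to a number in $[g,2p-g]$, then } c(h),\,c(h+2)\geq j. \]

Assume at first that every element of $C$ exceeds $g$. Form the partitions $T_0,\dots,T_q$ from $K=k-1$ and the typical set $R=C\cup\{g-2,2p-g\}$. Then $q\geq1$, $s_0=g-2$ and $s_q=2p-g$. Each $T_i$ is a $j$-fork. Let $X_i$ be the branch in which the hook on runner $g-2$ is lengthened, and $Y_i$ the branch in which the hook on runner $-g$ is lengthened. In particular
\[ X_0=\hk{C\cup\{2Kp+g,\,2p-g\}},\qquad X_q=\hk{C\cup\{2kp-g,\,g\}}. \]
The $X_i$ are distinct. We will show that
\begin{equation}\label{cycle}
X_q\preceq X_{q-1}\preceq\dots\preceq X_0\preceq X_q.
\end{equation}

\medskip\noindent\textbf{Step 1.} \textit{If a self-associate $D$ occurs in some $S^{X_a}$, then $t_D(Y_i)=0$ for all $i\geq1$.}

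By $(\star)$, $X_a$ has no removable box of color less than $j$. So $e_{\pm b}D=0$ for $0\leq b<j$, and by \eqref{adjoint} we have $t_D(\overline{F_b\nu})=0$ for these $b$ and every split $\nu$.

For $i\geq1$ the partition $Y_i$ has the hook $g-2$ and a hook $N-(g-2)$, where $N$ is a positive multiple of $2p$. The set $Q$ of its other hooks is covered by $(\star)$. For odd $h$ with $1\leq h\leq g-2$, put $Z_h=\hk{Q\cup\{N-h,h\}}$. Then
\[ \overline{F_0\hk{Q\cup\{N-1\}}}=Z_1,\qquad
\overline{F_b\hk{Q\cup\{N-2b-1,\,2b-1\}}}=Z_{2b-1}+Z_{2b+1} \]
for $0<b<j$. The right sides add up to $Z_{g-2}=Y_i$, so $t_D(Y_i)=0$.

\medskip\noindent\textbf{Step 2.} \textit{For $0\leq i<q$ we have $X_{i+1}\preceq X_i$.}

By Proposition \ref{chain} and Lemma \ref{fork}, there is a self-associate $D$ in $S^{X_i}$ with $t_D(X_{i+1})+t_D(Y_{i+1})=1$. The second summand is zero by Step 1.

\medskip\noindent\textbf{Step 3.} \textit{We have $X_0\preceq X_q$.}

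Apply Lemma \ref{fork} to $T_q\preceq T_q$. Together with Step 1, it gives a self-associate $D$ which occurs in both $S^{X_q}$ and $S^{Y_q}$ and has $t_D(X_q)=1$.

The partition $\hk{C\cup\{2Kp+g,g\}}$ is typical, so it has a lift $x$ bounded by $2Kp+g$. In this partition $W_g$ has four available moves, forming two mirror pairs. Therefore
\begin{equation}\label{sum_lift}
W_g^{(2)}x\ \text{ is a lift of }X_0+X_q\text{ bounded by }2kp-g.
\end{equation}
But $Y_q$ has a bead at $2kp-g+2$. Lemma \ref{bounded} gives $t_D(X_0)=t_D(X_q)=1$. This proves \eqref{cycle}.

\medskip\noindent\textbf{Step 4.} \textit{Inserting the elements of $C$ which are less than $g$.}

For general $C$, begin with the cycle \eqref{cycle} built from the elements of $C$ which exceed $g$. Insert the other elements in decreasing order. To insert $2b+1$, where $b<j$, apply $F_0,F_1,\dots,F_b$ in turn to every member of the cycle. Each hook $h$ present beforehand has $c(h),c(h+2)>b$, either by $(\star)$ or because $2b+1<h<g$. So by Lemma \ref{full} each operator is full and affects only the new hook. By Lemma \ref{string} we still have a cycle.

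\medskip
Counting beads on each runner shows that the final partitions have core $\hk C$. Their size is $|\hk C|+2kp$. The last statement is Theorem \ref{criterion}.
\end{proof}

\begin{example}
Let $p=5$, $k=2$, $g=3$ and $C=\emptyset$. The cycle consists of $\hk{17,3}=(9,3,2,1^6)$ and $\hk{13,7}=(7,5,2^3,1^2)$. So the principal $5$-block of $A_{20}$ has no unitriangular basic set.
\end{example}

\begin{example}
Let $p=11$, $k=2$, $g=3$ and $C=\{9,5\}$, so that $n=58$. The cycle is
\[ \hk{41,9,5,3}\preceq\hk{31,19,5,3}\preceq\hk{27,19,9,3}\preceq\hk{25,19,9,5}\preceq\hk{41,9,5,3}. \]
\end{example}

\subsection{The classification for $p\geq11$}

The positive half of Theorem \ref{main} comes from earlier work.

\begin{theorem}[Bernal \cite{Be}]\label{bernal}
Let $p$ be odd. A block of $A_n$ covered by a block of $S_n$ of weight $2$ has a unitriangular basic set.
\end{theorem}

\begin{corollary}\label{positive}
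If $n<4p$ or $n=4p+2$, then $A_n$ has a unitriangular basic set.
\end{corollary}

\begin{proof}
Let $B$ be a block of $S_n$. Suppose first that $B$ has no self-associate simple module; here we argue as in \cite{BGJ}. From each pair $\{D,\sigma D\}$ in $B\cup\sigma B$, choose the module $D^\mu$ with the lexicographically larger label. Then $S^\mu$ contains $D^\mu$ once and does not contain $\sigma D^\mu$, so $\mu\neq\mu'$. Its other composition factors have larger labels. The restrictions of these characters to $A_n$ form a unitriangular basic set.

Otherwise $B$ contains a split partition, by Proposition \ref{basis}. Its core is self-conjugate. Its weight is even, since runner $p$ contributes nothing and the runners $\pm s$ contribute equally. There is no self-conjugate partition of $2$, so the weight is $0$ or $2$. The first case is trivial and the second is Theorem \ref{bernal}.
\end{proof}

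\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{positive} we may suppose that $n\geq4p$ and $n\neq4p+2$. Then $n=2kp+m$ with $k\geq2$, where either $0\leq m<2p$ and $m\neq2$, or $m=2p+2$. For $p\geq11$, the table gives $g$ and a set $C$ with sum $m$ to which Theorem \ref{blocks} applies.
\[
\begin{array}{l|l|c}
m&C&g\\ \hline
0,\ 1,\ 3,\ 4&\emptyset,\ \{1\},\ \{3\},\ \{3,1\}&5\\
\text{odd, } 5\leq m\leq2p-5,\ m\neq p&\{m\}&3\\
\text{even, } 6\leq m\leq 2p-4,\ m\neq p+1&\{m-1,1\}&3\\
p&\{p-4,3,1\}&5\\
p+1&\{p-4,5\}&3\\
2p-3&\{2p-9,5,1\}&3\\
2p-2&\{2p-7,5\}&3\\
2p-1&\{2p-7,5,1\}&3\\
2p+2&\{2p-5,7\}&3
\end{array}
\]
So some block of $A_n$ has no unitriangular basic set.
\end{proof}

\section{Adding a long hook}\label{s:long}

\subsection{Removing the first row and column}

For $p=5$ and $p=7$ the cores in Theorem \ref{blocks} miss some classes of $n$ modulo $2p$. We reach these classes by wrapping long hooks around a known cycle.

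\begin{theorem}[James \cite{J}]\label{row}
Let $\lambda$ and $\mu$ be partitions of $n$, with $\mu$ $p$-regular and $\lambda_1=\mu_1$. Then $[S^\lambda:D^\mu]$ is unchanged when the first rows of $\lambda$ and $\mu$ are deleted.
\end{theorem}

\begin{lemma}\label{wrap}
Suppose $\hk R\preceq\hk Q$. Let $h$ be odd, prime to $p$, and greater than every element of $R\cup Q$. If $\hk{R\cup\{h\}}$ has a lift bounded by $h$, then $\hk{R\cup\{h\}}\preceq\hk{Q\cup\{h\}}$.
\end{lemma}

\begin{proof}
Put $N=(h+1)/2$. Let $\Phi$ be the linear map on $\Fock$ which deletes the first row and column of $\lambda$ if $\lambda_1=\lambda_1'=N$, and sends other partitions to zero. It commutes with $\sigma$.

Let $x=\sum_L m_LP_L$ be the given lift, where we sum over the $L$ with $m_L\neq0$. By Lemma \ref{bounded} and the symmetry of $x$, every term of every $P_L$ has first row and first column at most $N$. By Theorem \ref{row}, keeping the terms of $P_L$ with first row $N$ and deleting that row gives either zero or some $P_M$. The terms of $P_M$ have first column at most $N-1$, so the conjugate statement applies to it. Hence $\Phi(P_L)$ is zero or the character of an indecomposable projective module.

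Let $D$ be a witness for $\hk R\preceq\hk Q$. Now $\Phi(x)$ is a lift of $\hk R$, so the sum of the $m_L$ with $\Phi(P_L)=P_D$ is odd. This set of $L$ is stable under $\sigma$, and $m_{\sigma L}=m_L$. So it contains a self-associate $L$ with $m_L$ odd. Since $\hk Q$ is a term of $P_D$, the partition $\hk{Q\cup\{h\}}$ is a term of $P_L$. Thus $L$ is a witness.
\end{proof}

\begin{theorem}\label{long}
Let $p\geq5$. Let $Q$ be a typical set which does not meet the runners $\pm3$, and whose elements other than $1$ exceed $4p+3$. If $n=4p+\sum_{h\in Q}h$, then $A_n$ has no unitriangular basic set.
\end{theorem}

\begin{proof}
Put $R_0=\{2p+3,2p-3\}$ and $R_1=\{4p-3,3\}$. Lemma \ref{runner} gives a lift of $\hk{4p-3}$, and applying $U_3$ to it gives a lift of $\hk{R_1}$. Adding the lift \eqref{sum_lift}, with $k=2$, $g=3$ and $C=\emptyset$, gives a lift of $\hk{R_0}$. Both lifts are bounded by $4p+3$ and avoid every $s\neq3$.

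We show by induction on $|Q|$ that $\hk{R_0\cup Q}$ and $\hk{R_1\cup Q}$ form a cycle. For $Q\subseteq\{1\}$ this is the cycle found in Theorem \ref{blocks}. Otherwise let $h=\max Q>4p+3$. By Lemma \ref{runner}, applied to one pair of runners at a time, both partitions have lifts bounded by $h$. So Lemma \ref{wrap} applies to both relations of the cycle for $Q\setminus\{h\}$. We finish by Theorem \ref{criterion}.
\end{proof}

\subsection{The primes 5 and 7}

\begin{proof}[Proof of Theorem \ref{small}]
The statement about $4p$ follows from Corollary \ref{positive} and Theorem \ref{blocks} with $C=\emptyset$.

For $p=5$, Theorem \ref{blocks} covers all $n\geq20$ congruent to $0$ or $1$ modulo $10$. For $p=7$ it covers all $n\geq28$ congruent to $0,1,3,4,5,6,9$ or $10$ modulo $14$. Here we use the subsets of $\{3,1\}$ with $g=5$, and the subsets of $\{5,1\}$ and $\{9,1\}$ with $g=3$.

For each remaining class, the tables give a set $Q$ to which Theorem \ref{long} applies.
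\[
\begin{array}[t]{l|r}
Q\quad(p=5)&n\\ \hline
\{31,1\}&52\\
\{41,31,1\}&93\\
\{51,41,31,1\}&144\\
\{61,51,41,31,1\}&205\\
\{59,49,39,29\}&196\\
\{49,39,29\}&137\\
\{39,29\}&88\\
\{29\}&49
\end{array}
\qquad\qquad
\begin{array}[t]{l|r}
Q\quad(p=7)&n\\ \hline
\{43,1\}&72\\
\{43,33,1\}&105\\
\{41,37\}&106\\
\{43,37,1\}&109\\
\{55,41\}&124\\
\{41\}&69
\end{array}
\]
Adding multiples of $2p$ to the largest element of $Q$ gives every larger $n$ in the same class. The largest values left uncovered are $195$ and $110$.
\end{proof}

\section{Conclusion}

Some questions remain open. For $p=5$ and $p=7$ we have not decided every $n$ below the bounds of Theorem \ref{small}. Our cycles use two pairs of runners, $\pm g$ and $\pm(g-2)$, so the construction says nothing about $p=3$, and we have not considered $p=2$. It would be interesting to know whether only finitely many alternating groups have a unitriangular basic set at these two primes as well.

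One can also ask for a classification block by block. Theorem \ref{blocks} shows that for $p\geq5$ the positive results of \cite{BGJ} and \cite{Be} cannot be extended to any further weight. We do not know whether every block without a cycle has a unitriangular basic set.

\end{document}
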